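\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin},1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}

\title[Reduced finitary power monoids without cancellativity]{Isomorphisms of reduced finitary power monoids without cancellativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M10, 20M14}
\keywords{isomorphism problem, power monoid, finite monoid, valuation monoid}

\begin{document}

\begin{abstract}
The finite subsets of a monoid $H$ that contain the identity form a monoid $\Pf(H)$ under set multiplication. For arbitrary monoids $H$ and $K$, we prove that the bijection $H\to K$ induced by an isomorphism $\Pf(H)\to\Pf(K)$ preserves every product $xy\notin\{1,x,y\}$, unless $x$ or $y$ is an element of infinite order of a very restricted kind. This solves the isomorphism problem for all finite, periodic and regular monoids, in particular for all groups, and for the multiplicative monoids of rings. We also solve it for all commutative monoids.
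\end{abstract}

\maketitle

\section{Introduction}

Given a monoid $H$ with identity $1$, we write $\Pf(H)$ for the family of finite subsets of $H$ containing $1$, with the product $XY=\{xy:x\in X,\ y\in Y\}$. This is the \textit{reduced finitary power monoid} of $H$, introduced by Fan and Tringali \cite{FT}. It is a small part of the large power semigroup, which consists of all non-empty subsets of $H$.

Tamura and Shafer \cite{TS} asked whether a semigroup can be recovered from its large power semigroup. This fails in general \cite{Mo}, but Damele and Loi \cite{DL} have recently proved it for all monoids. The corresponding question for $\Pf(H)$ originates in a conjecture of Bienvenu and Geroldinger \cite{BG}, and its answer is less uniform. Tringali and Yan showed that $\Pf(H)$ determines $H$ among rational Puiseux monoids \cite{TY1} and among torsion groups \cite{TY3}, and left open the case of arbitrary groups. Rago found counterexamples among valuation monoids \cite{Ra1} and then classified the commutative, cancellative monoids with isomorphic reduced finitary power monoids \cite{Ra2}. Related results on automorphisms can be found in \cite{BT,PD,TY2}. All of these classifications assume cancellativity.

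Without this assumption there is a second, elementary source of counterexamples; compare \cite[Examples 1.2]{TY1}. We call a bijection $g:H\to K$ between monoids a \textit{weak isomorphism} if $g(1)=1$ and
\[g(\{1,x,y,xy\})=\{1,g(x),g(y),g(x)g(y)\}\qquad\text{for all }x,y\in H.\]
Thus $g$ matches the two multiplication tables, except that it may confuse the values $1$, $x$ and $y$ of a product $xy$. Since $XY$ is the union of the sets $\{1,x,y,xy\}$ with $x\in X$ and $y\in Y$, a weak isomorphism induces an isomorphism $\Pf(H)\to\Pf(K)$.

We show here that there is only one other way in which $\Pf(H)$ can fail to determine $H$. An isomorphism $\Pf(H)\to\Pf(K)$ may reflect the finite subsets of an infinite cyclic submonoid, whose generator is then called \textit{reversed}. Our main result (Theorem \ref{main}) holds for arbitrary monoids. It states that the non-reversed elements of $H$ and of $K$ form weakly isomorphic submonoids, that $H$ and its set of reversed elements determine $K$ up to weak isomorphism, and that a reversed element must behave like an element of a valuation monoid. We deduce two classifications.

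First, let $H$ be finite, periodic, regular or simple, or the multiplicative monoid of a ring, or a direct product of two non-trivial monoids. Then, for every monoid $K$, we have $\Pf(H)\simeq\Pf(K)$ if and only if $H$ and $K$ are weakly isomorphic (Theorem \ref{classes}). In particular, every group with more than two elements is determined up to isomorphism among all monoids (Corollary \ref{units}). Second, we solve the isomorphism problem for all commutative monoids (Theorem \ref{commutative}), which removes cancellativity from the main theorem of \cite{Ra2}. The one question that we leave open is which sets can occur as the set of reversed elements of a non-commutative monoid.

The proofs in \cite{Ra2} rest on the fact that isomorphisms preserve cardinality. Tringali and Yan \cite[Section 3]{TY3} asked whether this is always so, and Example \ref{five} shows that it is not. Our substitute is Proposition \ref{beta}, which refines the counting equation of \cite[Lemma 4]{Ra2} to a compatible family of bijections. We also owe to \cite{Ra1,Ra2} the notions of reversed element and pseudo-unit, the identity behind Lemma \ref{hexagon}, and the translation used in Proposition \ref{deform}. The treatment of finite cycles and of the mixed powers $x^iy^j$ in Section \ref{products} has a counterpart in \cite{DL}, where it relies on singletons and infinite sets. Neither is available in $\Pf(H)$.

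\section{Preliminaries and cyclic submonoids}

We write $[x]=\{1,x\}$ and $\gen x=\{x^k:k\geq0\}$, and we call $|\gen x|$ the \textit{order} of $x$. If the order is $n<\infty$, then $x^n=x^m$ for a unique $m<n$, the \textit{index} of $x$. The elements $x^m,\ldots,x^{n-1}$ form a cyclic group, the \textit{kernel} of $\gen x$, whose size is the \textit{period} of $x$. If $x^dw=w$ for some $d\geq 1$, then $\gen xw$ is called a \textit{left $x$-cycle}. Right cycles are defined dually. Every divisor of a set in $\Pf(H)$ is a subset of it. We need two results from the literature.

\begin{theorem}[{\cite[Corollary 3.3]{TY3}}]
Let $H,K$ be arbitrary monoids and $f:\Pf(H)\to\Pf(K)$ an isomorphism. There is a bijection $g:H\to K$, the pullback of $f$, such that $f([x])=[g(x)]$ for all $x\in H$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{TY2}}; see also \cite{BLPS}]\label{autN}
The only automorphisms of the reduced finitary power monoid of $(\N_0,+)$ are the identity and the reversion $X\mapsto\max X-X$.
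\end{theorem}

\begin{center}
\textit{We fix an isomorphism $f:\Pf(H)\to\Pf(K)$, identify the set $K$ with $H$ by means of the pullback, and denote the product of $K$ by $*$.}
\end{center}

Thus $f([x])=[x]$ for every $x$. An equation between products of sets fixed by $f$ holds for one product if and only if it holds for the other. If the equation involves an unknown $A\in\Pf(H)$, then it has equally many solutions for both. We refer to this as \textit{transfer}. Every statement has a \textit{symmetric} version, in which the two products are interchanged and $f$ is replaced by $f^{-1}$, and a \textit{dual} version, in which left and right are interchanged. Powers with respect to $*$ are written $x^{*k}$.

\begin{lemma}\label{cyclic}
An element $x$ generates the same set $M$ for both products, and $f$ maps $\Pf(M)$ onto itself. We have $x^k=x^{*k}$ for all $k\geq0$, except possibly if $|M|=2$, or if $|M|=3$, $x^2=x^{*2}$ and $\{x^3,x^{*3}\}=\{x,x^2\}$. In all cases, $[u][v]=[u]*[v]$ for $u,v\in M$.
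\end{lemma}

\begin{proof}
A set in $\Pf(H)$ lies in $\gen x$ if and only if it divides a power of $[x]$. This gives the first sentence, and the third follows from the second. Let $n=|M|$, and let $m,p$ and $m',p'$ be the index and period of $x$ for the two products (all infinite if $n$ is).

We show by induction that $x^k=x^{*k}$ for $k<\max\{m',p'\}$. Otherwise $x^k=x^{*l}$ with $k<l<n$. Transferring $[x^k][x]^{k-1}=[x]^{2k-1}$, we find that $l\leq 2k-1$, and hence that both $x^{*k}$ and $x^{*(l-1)}$ have the form $x^{*(l+j)}$ with $0\leq j<k$. The first forces $m'\leq k$ and the second $p'\leq k$, a contradiction. By symmetry, the powers agree for $k<\max\{m,p,m',p'\}$. This settles the case $n=\infty$.

Let $3\leq n<\infty$. We use induction on $n$. If $n=3$ or $\min\{m,m'\}\leq1$, then the powers agree for $k<n-1$, hence for $k<n$. Moreover, $m=0$ if and only if $x^{n-1}$ generates $M$, and for $n\geq4$ we have $m\leq1$ if and only if $M$ has a generator other than $x$. These conditions do not depend on the product, so these cases are settled.

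Now let $n\geq4$ and $m,m'\geq2$, and let $\Gamma,\Gamma'$ be the two kernels. If $(p,p')=(1,2)$, then the powers agree for $k<n$, and $[x][x^{n-1}]=[x][x^{n-2}]$ holds only for $*$, which is impossible. The case $(2,1)$ is symmetric. If $p=p'\leq2$, then $\Gamma=\Gamma'$, the identity of this group is its only element of order $2$, and we are done. So assume, by symmetry, that $p\geq3$. A generator of $\Gamma$ has index $1$ and order at least $4$, whence the two products agree on $\Gamma$. Thus $\Gamma\subseteq\Gamma'$, and $\Gamma=\Gamma'$ by symmetry. It remains to show that $xe=x*e$ for the identity $e$ of $\Gamma$. Let $k\in\{2,3\}$ with $k<p$. Then $t=x^k=x^{*k}$ has smaller order than $x$, and $e\in\gen t$. We obtain $te=t*e$, either by induction or because both generate the group $\Gamma\cap\gen t$ of size at most $2$. Hence $xe$ and $x*e$ have the same square and the same cube in $\Gamma$, so they are equal.
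\end{proof}

If $x$ has infinite order, then $f$ acts on $\Pf(\gen x)$ as the identity or as the reversion, by Theorem \ref{autN}. In the second case we call $x$ \textit{reversed}, as in \cite{Ra2}. Elements of finite order are not reversed. This notion is invariant under symmetry and duality, and a positive power of $x$ is reversed if and only if $x$ is.

\section{Germs along an element of infinite order}

In this section, $y$ has infinite order and $N=\gen y$. We call $u\in H$ \textit{$y$-free} if $uN$ is infinite. Two $y$-free elements $u,v$ have the same \textit{germ} along $y$ if $uy^n=vy^n$ for some $n$. To all other elements we assign the symbol $0$. Left multiplication induces an action of $H$ on the set consisting of the germs and $0$. If $\omega$ denotes the germ of $1$, then $u\omega$ is the germ of $u$, or $0$. Right multiplication by $y$ induces an injective map $\alpha\mapsto\alpha\tau$ on germs, which has no periodic points and commutes with the action. Note that $y\omega=\omega\tau$.

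For $U\in\Pf(H)$, let $U\alpha$ be the set of non-zero $u\alpha$ with $u\in U$. For $V\in\Pf(N)$, let $\alpha V=\{\alpha\tau^i:y^i\in V\}$. For the product $*$ we denote the germ of $1$ by $\omega'$ and keep the letter $\tau$.

\begin{proposition}\label{beta}
There are bijections $\beta_X:X\omega\to f(X)*\omega'$, for $X\in\Pf(H)$, such that
\[\beta_{UX}(U\alpha)=f(U)*\beta_X(\alpha)\qquad\text{and}\qquad\beta_{XV}(\alpha V)=\beta_X(\alpha)f(V)\]
for all $U,X\in\Pf(H)$, $V\in\Pf(N)$ and $\alpha\in X\omega$.
\end{proposition}

\begin{proof}
Each $\beta_X$ ranges over a finite set, and each relation involves two of these maps. By compactness, it suffices to treat a finite family of sets $X$ and the relations within it. For $n$ sufficiently large and divisible, $t=y^n$ has the following properties for all $u,v$ in the union of the family. If $u$ is not $y$-free, then $ut^2=ut$. If $u,v$ are $y$-free, then $ut^i=vt^j$ implies $i=j$, and $u\omega=v\omega$ implies $ut=vt$. We require the same for $*$ and the sets $f(X)$. If $u\in X$ has germ $\alpha$ and $i\geq1$, we write $\alpha t^i$ for the element $ut^i$.

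For $k\geq1$, let $\cH_k(X)$ consist of all $A\in\Pf(H)$ with $A[t]^m=X[t]^{m+k}$ for all large $m$. The $y$-free part of such a set consists of the $y$-free elements of $X$, all $\alpha t^k$ with $\alpha\in X\omega$, and an arbitrary set of elements $\alpha t^i$ with $0<i<k$. The remaining parts $A_0$ of $A$ and $X_0$ of $X$ satisfy $A_0[t]=X_0[t]$. The \textit{profile} of $A$ is the family of sets
\[S_\alpha=\{0\}\cup\{i\geq1:\alpha t^i\in A\},\qquad\alpha\in X\omega.\]
Two members $A,A'$ have the same profile if and only if $A[t^{k+1}]=A'[t^{k+1}]$. Hence $f$ induces a bijection $\Phi$ from profiles over $X$ to profiles over $f(X)$, preserving $k$. Right multiplication by $\{t^i:i\in W\}$ adds $W$ to every $S_\alpha$. Therefore $\Phi(S+W)=\Phi(S)+W'$, where $W'$ is the reversion of $W$ if $y$ is reversed, and $W'=W$ otherwise.

We identify a profile with $k=2$ with the set $Z=\{\alpha:1\in S_\alpha\}$, and one with $k=3$ with the pair $(Z_1,Z_2)$, where $Z_i=\{\alpha:i\in S_\alpha\}$. Then
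\begin{align*}
(Z_1,Z_2)+\{0,2\}&=Z+\{0,3\}&&\iff Z=Z_1=Z_2,\\
(Z_1,Z_2)+\{0,2,3,4\}&=(Z,Z)+\{0,2,3,4\}&&\iff Z=Z_1,\\
(Z_1,Z_2)+\{0,1,2,4\}&=(Z,Z)+\{0,1,2,4\}&&\iff Z=Z_2,\\
(Z_1,Z_2)+\{0,1\}&=(Z,Z)+\{0,1\}&&\iff Z=Z_1\cup Z_2.
\end{align*}
By the first three lines, $\Phi(Z_1,Z_2)$ is $(\Phi(Z_1),\Phi(Z_2))$, up to the order of the entries. By the last, $\Phi(Z_1\cup Z_2)=\Phi(Z_1)\cup\Phi(Z_2)$. So for $k=2$ the map $\Phi$ is induced by a bijection $\beta_X$. Finally, if $A\in\cH_2(X)$ has profile $\{\alpha\}$, then $UA\in\cH_2(UX)$ has profile $U\alpha$, and $AV\in\cH_2(XV)$ has profile $\alpha V$. This yields the two relations.
\end{proof}

We fix such bijections for each $y$, and use their inverses for $f^{-1}$. Taking $X=[u]$ gives
\begin{equation}\label{trivialgerm}
u\omega\in\{0,\omega\}\iff u*\omega'\in\{0,\omega'\}.
\end{equation}
We say that $u$ \textit{flips} a germ $\alpha$ if $u$ is reversed and any three consecutive terms of the sequence $\alpha,u\alpha,u^2\alpha,\ldots$ are non-zero and distinct.

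\begin{lemma}\label{flip}
Let $\alpha\in X\omega$ and $u\in H$.
\begin{enumerate}
\item If $u$ flips $\alpha$, then $\beta_{[u]X}(\alpha)=u*\beta_X(\alpha)$ and $\beta_{[u]X}(u\alpha)=\beta_X(\alpha)$.
\item Otherwise $\beta_{[u]X}(\alpha)=\beta_X(\alpha)$, unless $u^2\alpha=\alpha\neq u\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha_i=u^i\alpha$, $\alpha_i'=u^{*i}*\beta_X(\alpha)$ and $\beta_k=\beta_{[u]^kX}$. The map $\beta_1$ sends $[u]\alpha_0$ onto $[u]*\alpha_0'$. Let $U=\{1,u,u^3\}$, so that $U[u]=[u]^4$.

Suppose that $\beta_1(\alpha_0)\neq\alpha'_0$ and $\alpha_2\neq\alpha_0$. We claim, for every $k\geq 1$, that $\alpha_0,\ldots,\alpha_k$ are non-zero, that any three consecutive ones are distinct, and that $\beta_k(\alpha_i)=\alpha'_{k-i}$. This is clear for $k=1$. If it holds for $k$, then $\beta_{k+1}$ maps $[u]\alpha_i$ onto $[u]*\alpha'_{k-i}$ for $i\leq k$. The case $i=k$ gives $\alpha_{k+1}\notin\{0,\alpha_k\}$. If $k\geq2$, then $[u]*\alpha_0'\neq[u]*\alpha_1'$, whence $\alpha_{k+1}\neq\alpha_{k-1}$. So consecutive pairs $[u]\alpha_i$ meet in exactly one point, and this determines $\beta_{k+1}$ as claimed. Since $\beta_k(\alpha_0)\neq\beta_{k+1}(\alpha_0)$ for all $k$, the element $u$ has infinite order. Moreover,
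\[f(U)*\alpha_0'=\beta_4(U\alpha_1)=\{\alpha_0',\alpha_2',\alpha_3'\}\]
does not contain $\alpha_1'$. Hence $u\notin f(U)$, and $u$ flips $\alpha$. This proves (2).

If $u$ flips $\alpha$ and $\beta_1(\alpha_0)=\alpha_0'$, then intersecting consecutive pairs gives $\beta_k(\alpha_i)=\alpha_i'$ for $i\leq k$. Thus $f(U)*\alpha_0'=\beta_4(U\alpha_0)$ does not contain $\alpha_2'$, although $u^2\in f(U)$. This proves (1).
\end{proof}

\begin{lemma}\label{edge}
Let $\alpha$ and $u\alpha$ be distinct elements of $X\omega$. If $u$ flips $\alpha$, then $\beta_X(\alpha)=u*\beta_X(u\alpha)$. Otherwise $\beta_X(u\alpha)=u*\beta_X(\alpha)$.
\end{lemma}

\begin{proof}
Put $\delta=\beta_X(\alpha)$ and $\varepsilon=\beta_X(u\alpha)$. If $u$ flips $\alpha$, then it flips $u\alpha$, and $\delta=\beta_{[u]X}(u\alpha)=u*\varepsilon$. If $u^2\alpha=\alpha$, then $[u]*\delta=[u]*\varepsilon$, whence $\varepsilon=u*\delta$. In the remaining case $u$ flips neither $\alpha$ nor $u\alpha$, and $\beta_{[u]X}(u\alpha)=u*\delta$. If this is not $\varepsilon$, then it is $u*\varepsilon$, and $u^3\alpha=u\alpha\neq u^2\alpha$ by Lemma \ref{flip}. Since $[u](u\alpha)$ has two elements, so does $[u]*(u*\varepsilon)$, whence $u^2*\delta=u^2*\varepsilon\neq0$. Thus $\beta_{[u^2]X}$ maps the disjoint sets $\{\alpha,u^2\alpha\}$ and $\{u\alpha\}$ to sets that intersect, a contradiction.
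\end{proof}

The two proofs apply equally to right multiplication by $y$. Thus, for $\alpha\in X\omega$, and assuming $\alpha\tau\in X\omega$ in the second formula of each line,
\begin{align}
\beta_{X[y]}(\alpha)&=\beta_X(\alpha),&\beta_X(\alpha\tau)&=\beta_X(\alpha)\tau&&\text{if $y$ is not reversed},\label{straight}\\
\beta_{X[y]}(\alpha)&=\beta_X(\alpha)\tau,&\beta_X(\alpha)&=\beta_X(\alpha\tau)\tau&&\text{if $y$ is reversed}.\label{swapped}
\end{align}
Next we see that the two alternatives in \eqref{trivialgerm} can be confused only in a trivial way.

\begin{lemma}\label{ordinal}
If $x\omega=\omega$ and $x*\omega'=0$, then $xy=y$ and $x*y=x$.
\end{lemma}

\begin{proof}
Clearly $x\notin N$. Choose a positive power $t$ of $y$ with $xt=t$ and $x*t*t=x*t$. The only solution of $A[t]=[x][t]$ is $[x]$, whereas $\{1,x,x*t\}$ is a solution for $*$. So $x*t=x$, and $[x*y]*[y]^n=[x]*[y]^n$ for large $n$. By transfer, $x\in(x*y)N$ and $x*y\in xN$. As $x$ is $y$-free, this gives $x*y=x$. Now $A*[y]^n=[x]*[y]^{n+1}$ has the unique solution $\{1,x,y\}$. For the other product and large $n$, both $\{1,x,y\}$ and $\{1,x,xy\}$ are solutions. Hence $xy=y$.
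\end{proof}

\section{Which elements can be reversed?}

In this section, $r$ is a reversed element, $N=\gen r$, and germs are taken along $r$. For large $n$, multiplication by $r$ no longer merges elements at the far end of $X[r]^n$. Reversal interchanges the two ends, and this has a strong consequence for the near end.

\begin{lemma}\label{regular}
If $v\omega=w\omega\tau\neq0$, then $v=wr$ and $v\neq1$.
\end{lemma}

\begin{proof}
Put $\alpha=v\omega$ and $X=\{1,v,w\}$. Fix a large $n$, and let $\cH$ consist of all $A$ with $A[r]^m=X[r]^{m+n}$ for all large $m$. Order the germs by $\gamma\leq\gamma\tau^i$ for $i\geq0$. For large $m$, the set $A[r]^m$ consists of those elements of $AN$ which are not $r$-free or have germ at most $\gamma\tau^m$ for some $\gamma\in A\omega$. Hence $A\in\cH$ if and only if $AN=XN$ and the sets $A\omega$ and $X[r]^n\omega$ have the same maximal elements. In particular, $\cH$ is finite. The same description applies to $f(\cH)$.

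For $A\in\cH$, $\gamma\in A\omega$ and large $m$, we obtain from \eqref{swapped} that
\[\beta_{X[r]^{m+n}}(\gamma)=\beta_A(\gamma)\tau^m\qquad\text{and}\qquad\beta_{X[r]^{m+n}}(\alpha)=\beta_X(\alpha)\tau^{m+n}.\]
So $\alpha$ is a germ of $A$ if and only if $\alpha'=\beta_X(\alpha)\tau^n$ is a germ of $f(A)$. Let $u\in f(X)$ have germ $\beta_X(\alpha)$. As $n$ is large, $c=u*r^n$ is the only element of $f(X)*N$ with germ $\alpha'$, and $c\neq1$. By \eqref{swapped}, $\beta_X(\alpha)\tau$ is a germ of $f(X)$, so $\alpha'$ is not a maximal germ of $f(X)*[r]^n$. Deleting $c$ from a member of $f(\cH)$ therefore gives another member.

Consequently, at least half of the members of $\cH$ avoid the germ $\alpha$. In particular, $\alpha\neq\omega$. Adding any non-empty subset of $\{v,wr\}$ to such a member gives a member that does not avoid $\alpha$. Hence $v=wr$.
\end{proof}

\begin{lemma}\label{submonoid}
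If $r=xy$, then $x$ or $y$ is reversed.
\end{lemma}

\begin{proof}
Suppose not, and let $X=\{1,y,r\}$. By \eqref{swapped} and Lemma \ref{edge},
\[\beta_X(\omega)=\beta_X(r\omega)\tau,\qquad\beta_X(y\omega)\in[y]*\beta_X(\omega),\qquad\beta_X(r\omega)\in[x]*\beta_X(y\omega).\]
So every germ of $f(X)$, including $\omega'$, lies in the image of $\tau$. This contradicts the symmetric version of Lemma \ref{regular}.
\end{proof}

\begin{lemma}\label{comparable}
If $w$ is $r$-free, then $wr=rw$, and $w\in Hr$ or $r\in Hw$.
\end{lemma}

\begin{proof}
We prove the first assertion in its symmetric version, so let $w*\omega'\neq0$. By Lemma \ref{regular}, it suffices to show that $r*w*\omega'=w*\omega'\tau$. This is clear if $w*\omega'=\omega'$. Otherwise $w\omega\notin\{0,\omega\}$. Put $X=[r][w]$ and $\delta=\beta_{[w]}(\omega)$. Since $r$ flips $\omega$, we have $\beta_X(\omega)=r*\delta$ and $\beta_X(\omega\tau)=\delta$, whence $r*\delta=\delta\tau$ by \eqref{swapped}. We are done if $\delta=w*\omega'$. If $\delta=\omega'$, then $w$ does not flip $\omega$, and Lemma \ref{edge} gives $\beta_X(w\omega)=w*\omega'\tau$. This germ lies in $[r]*w*\omega'$, so it equals $r*w*\omega'$.

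For the second assertion, we may assume by Lemma \ref{regular} that $X=\{1,r,w\}$ has three germs. Since $\beta_X(\omega)=\beta_X(r\omega)\tau\neq\omega'$, the images of $r\omega$ and $w\omega$ are $\omega'$ and $v*\omega'$, in some order, for some $v$. The symmetric version of Lemma \ref{edge} yields $w\omega=vr\omega$ or $vw\omega=r\omega$. By Lemma \ref{regular}, $w=vr$ or $vw=r$.
\end{proof}

Let $D$ be a commutative submonoid of $H$ that contains $r$ and in which every element divides a power of $r$. Since $\tau$ is injective, the germs of the elements of $D$ form a cancellative quotient of $D$.

\begin{lemma}\label{hexagon}
Let $v\in D$ and $s\in rD$ satisfy $v^2\omega\neq\omega$ and $v\omega\neq s\omega$. Suppose that $s$ and $z=vs$ are reversed, and put $Y=\{1,s,z\}$. Then $f(Y)\subseteq[v]*[s]*[z]$ has three germs, and $v$ is the unique element of $f(Y)$ whose germ is neither $\omega'$ nor $\beta_Y(\omega)$.
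\end{lemma}

\begin{proof}
Let $U=\{1,v,z\}$ and
\[X=[v][s][z]=UY=\{1,v,s,vs,v^2s,vs^2,v^2s^2\}.\]
By the hypotheses and Lemma \ref{regular}, these seven elements have distinct germs. Lemma \ref{flip} gives
\[\beta_X(v^is^jz^k\omega)=v^{i'}*s^{1-j}*z^{1-k}*\omega'\qquad(i,j,k\in\{0,1\}),\]
where $i'=1-i$ if $v$ is reversed, and $i'=i$ otherwise. The only coincidence on the left is between $(1,1,0)$ and $(0,0,1)$. Hence $v$ is the only element of $f(X)$ with germ $v*\omega'$.

Proposition \ref{beta} implies $\beta_X^{-1}(\omega')\in U\beta_Y^{-1}(\omega')$. The germ on the left is $v^2s^2\omega$ if $v$ is reversed and $vs^2\omega$ otherwise, so $\beta_Y^{-1}(\omega')$ is $z\omega$ or $s\omega$, respectively. In both cases, Lemma \ref{edge} shows that $\beta_Y$ maps the other one of $z\omega,s\omega$ to $v*\omega'$. Since $f(Y)\subseteq f(X)$, the assertion follows.
\end{proof}

\begin{lemma}\label{reduced}
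If $uv=vu$ and $uvr=r$, then $ur=r=vr$.
\end{lemma}

\begin{proof}
Both $u$ and $v$ are $r$-free, so they commute with $r$, and $u,v,r$ generate a monoid $D$ as above. Since $(ur)(vr)=r^2$, we may assume by Lemma \ref{submonoid} that $s=ur$ is reversed. Put $Y=\{1,r,ur\}=\{1,s,vs\}$. If $u^2\omega\neq\omega$, then two applications of Lemma \ref{hexagon} give $u=v$, a contradiction. So $u^2r=r$, whence $[r]Y=[s]Y$. Both $r$ and $s$ flip $\omega$, so $\beta_{[r]Y}$ maps $r\omega$ and $s\omega$ to $\beta_Y(\omega)$. Thus $s=r$ by Lemma \ref{regular}, and $vr=vs=r$.
\end{proof}

We call an element $r$ of infinite order in an arbitrary monoid $H$ a \textit{pseudo-unit} if every $r$-free element $w$ satisfies the following conditions.
\begin{enumerate}
\item[(P1)] $wr=rw$, and $w\in Hr$ or $r\in Hw$.
\item[(P2)] If $vr^n=wr^{n+1}$ for some $n\geq0$, then $v=wr$ and $v\neq1$.
\item[(P3)] If $w$ is a unit, then $wr=r$.
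\end{enumerate}
By Lemmas \ref{regular}, \ref{comparable} and \ref{reduced}, every reversed element is a pseudo-unit. A commutative, cancellative monoid has pseudo-units only if it is reduced, and they are then the non-trivial pseudo-units in the sense of \cite{Ra2}.

\section{Which products does the pullback preserve?}\label{products}

Up to Proposition \ref{product}, we fix elements $x,y$ that are not reversed, and put
\[M=\gen x,\qquad N=\gen y,\qquad z=xy,\qquad z'=x*y.\]
By Lemma \ref{submonoid}, neither $z$ nor $z'$ is reversed. We first compare their germs, then locate $z'$ in $MN$, and finally identify it there.

\begin{lemma}\label{close}
Suppose that $y$ has infinite order and $\{z,z'\}\neq\{x,y\}$, and take germs along $y$. Then $z\omega$ and $z'\omega$ are equal or both lie in $\{0,\omega\}$. The same holds for $*$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $*$. If $x\omega=0$ or $x*\omega'=0$, then both are $0$ by \eqref{trivialgerm} and Lemma \ref{ordinal}, and the assertion follows from \eqref{trivialgerm}. So let both be non-zero, and put $X=[x][y]$.

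Suppose that $\beta_X(\omega)=\omega'$. Then $\beta_X(x\omega)=x*\omega'$, and $\beta_X(z\omega)=z'*\omega'$ by \eqref{straight}. If $z\omega\neq\omega$, this germ equals $z*\omega'$ by Lemma \ref{edge}. If $z\omega=\omega$, we apply \eqref{trivialgerm}.

Otherwise, Lemma \ref{flip} gives $x^2\omega=\omega\neq x\omega$ and $\beta_X(x\omega)=\omega'$. Then $\beta_X(x\omega\tau)=y*\omega'$, so $yx\omega=x\omega\tau$ by the symmetric version of Lemma \ref{edge}. It follows that $z^2\omega=\omega\tau^2\neq\omega$. Hence $\beta_{[z][y]}$ maps $\omega$, $\omega\tau$ and $z\omega=x\omega\tau$ to $\omega'$, $\omega'\tau$ and $z*\omega'$. Lemma \ref{edge} yields $z*\omega'=x*\omega'\tau=z'*\omega'$.
\end{proof}

\begin{proposition}\label{rectangle}
We have $M_1N_1=M_1*N_1$ for all submonoids $M_1\subseteq M$ and $N_1\subseteq N$.
\end{proposition}

\begin{proof}
Powers of $x$ and $y$ are not reversed, so it suffices to show that $z'\in MN$ and $z\in M*N$. We may assume that $\{z,z'\}\neq\{x,y\}$. Put $T(A)=[x]^aA[y]^a$, where $a$ is large.

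\smallskip\noindent\textbf{Claim:} \textit{If $\{w,w'\}=\{z,z'\}$ and $w\in MN$, then $T([w])\subseteq T([w'])$.}

\smallskip\noindent\textit{Proof of claim:} By Lemma \ref{close}, for large $n$ we have $wy^n=w'y^n$, or $wy^n=y^n$, or $wN=\{wy^j:j<n\}$. The dual alternatives hold for $x^nw$. Fix such an $n$, and consider $x^iwy^j$ with $i,j\leq a$. Whenever the third alternative holds on one side, we reduce the exponent on that side below $n$. If one exponent is still at least $n$, then our element equals $x^iw'y^j$ or $x^iy^j$. Otherwise it is one of finitely many elements of $MN$, all of which lie in $T(\{1\})$ for large $a$. This proves the claim.

\smallskip
Thus $T([z])\subseteq T([z'])$, with equality if and only if $z'\in MN$. By transfer and symmetry, equality is also equivalent to $z\in M*N$. Suppose that it fails, and let $\nu(w)$ be the number of solutions of $T(A)=T([w])$. The map $A\mapsto A\cup\{z'\}$ sends the solutions for $z$ injectively to solutions for $z'$. It misses the solution $[z']$, because $T(\{1\})=T([z])$ would give $z\in M*N$ by transfer. Hence $\nu(z)<\nu(z')$. By symmetry, $\nu(z')<\nu(z)$, a contradiction.
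\end{proof}

This does not yet determine the order in which $x$ runs through a finite cycle. We turn to that next.

\begin{proposition}\label{cycles}
Let $O\not\subseteq M$ be a left $x$-cycle with $d\geq2$ elements. Then $xw=x*w$ for all $w\in O$.
\end{proposition}

\begin{proof}
We have $O\cap M=\emptyset$. The set $[x]^d[v]=[x]^d\cup O$ does not depend on $v\in O$. By transfer, $O$ is contained in a left $x$-cycle for $*$, and by symmetry it equals this cycle. This settles $d=2$. Let $d\geq3$. Then the powers of $x$ agree, by Lemma \ref{cyclic}.

If $x$ has finite order, put $E=M$ and $U_k=[x^k]$. Otherwise put $E=[x]^d$ and $U_k=\{1,x^k,x^d\}$. For $0<j<d$, let $D_j=\{x^i\in E:i\not\equiv j\pmod d\}$, so that $[x]D_j=[x]E$. The sets $E$, $U_k$ and $D=D_{d-1}$ are fixed by $f$; for $x$ of finite order, note that $D=\gen{x^d}[x]^{d-2}$.

\smallskip\noindent\textbf{Claim 1:} \textit{There is a permutation $\sigma$ of $O$ such that $\sigma(xv)=x*\sigma(v)$ and $f(D_j\cup\{v\})\setminus M=\{\sigma(v)\}$ for all $v\in O$ and all $j$.}

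\smallskip\noindent\textit{Proof of claim:} Put $A_v=E\cup\{v\}$. For large $a$ we have
\[[x]^aA_v=[x]^aE[v],\qquad[x]^{d-2}A_v\neq[x]^{d-2}E[v],\qquad U_1A_v=U_{d-1}A_{xv}.\]
By the first relation, $f(A_v)$ lies in $E\cup O$ and meets $O$. We check that $[x]^{d-2}*f(A_v)$ contains $[x]^{d-2}E$. If $x$ has finite order, then $[x^d]A_v=A_v$, so this set is closed under multiplication by $x^d$. It contains $1,\ldots,x^{d-2}$, and also $x^{d-1}$ by the third relation. If $x$ has infinite order, then $WA_v=[x]^{2d}A_v$ for $W=\{1,x^{d+1},\ldots,x^{2d}\}$, whence $E\subseteq f(A_v)$.

If $f(A_v)$ contained two points of $O$, then $[x]^{d-2}*f(A_v)$ would contain $O$, contrary to the second relation. So $f(A_v)\cap O$ is a singleton $\{\sigma(v)\}$. As $d\geq3$, the only subset $Z$ of $O$ with $[x]*Z=[x]*\sigma(v)$ is $\{\sigma(v)\}$. The claim now follows from the third relation and from $[x](D_j\cup\{v\})=[x]A_v$.

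\smallskip
It remains to show that $\sigma(w)=w$ for every $w\in O$.

\smallskip\noindent\textbf{Claim 2:} \textit{If $w$ has finite order, then $\sigma(w)=w$.}

\smallskip\noindent\textit{Proof of claim:} We have $Dw=O\setminus\{x^{d-1}w\}$, and likewise for $*$. By Claim 1, it suffices to show that $\sigma(v)\in D*w$ for all $v\in Dw$. Put $L=\gen w$. Every positive power of $w$ lies on a left $x$-cycle for $*$. Hence $\sigma(v)\in D*w$ as soon as $D\cup\{v\}$ divides $DV$ for some $V\in\Pf(L)$ with $f(V)=V$ and $V\cap O=\{w\}$. If $L\cap O=\{w\}$, we take $V=L$.

Otherwise, let $l\geq1$ be minimal with $w^{l+1}\in O$. Then $w^{dl+1}=w$, so $w$ lies in a group with identity $e=w^{dl}$. The same is true for $*$, so the powers of $w$ agree by Lemma \ref{cyclic}. If $l\geq2$, put $V_0=[e][w]^{l-1}$ and $V=V_0[w]$. Then $V\cap O=\{w\}$, and
\[DV_0\subseteq(D\cup\{v\})V_0\subseteq DV=DV_0\cup Dw^l.\]
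Since $Dw^l\subseteq Me$ and $|Me\setminus De|\leq1$, one of the two inclusions is an equality. In either case, $D\cup\{v\}$ divides $DV$.

If $l=1$, then $e\in O\setminus\{w\}$, and $\sigma(e)=e$ by the first case. For $v=x^{d-1}e$ we get $\sigma(v)=x^{d-1}*e\in D*w$. For all other $v\in Dw$ we have $vw\in Dw$, so $(D\cup\{v\})[w]=D[w]$, and we take $V=[w]$.

\smallskip\noindent\textbf{Claim 3:} \textit{If $w$ has infinite order, then $\sigma(w)=w$.}

\smallskip\noindent\textit{Proof of claim:} Take germs along $w$. Since $x^d\omega=\omega$, the sets $Mw^k$ with $k\geq0$ have pairwise disjoint sets of germs. For $A=B\cup\{v\}$ with $B\in\Pf(M)$ and $v\in O$, let $h(A)$ be the number of $A'$ with $A'[w]^m=A[w]^m$ for all large $m$. Let $Z$ consist of the elements of $Bw\cup\{v\}$ with the same germ as $v$. The sets $A'$ are precisely the sets $B\cup Z'$ with $\emptyset\neq Z'\subseteq Z$ and $v\in Bw\cup Z'$. So $h(A)$ is odd if $v\in Bw$, and equals $2^{|Z|-1}$ otherwise. The same holds for $*$.

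Suppose that $\sigma(v)=w$, where $v=x^jw$ and $0<j<d$. Let $A=D_j\cup\{v\}$. By Claim 1, $f(A)=B\cup\{w\}$ with $B\in\Pf(M)$, so $h(A)$ is odd. As $v\notin D_jw$, this forces $Z=\{v\}$. Then $A\omega$ and $A\omega\tau$ are disjoint, so $A[w]$ has twice as many germs as $A$. But $f(A)$ contains $1$ and $w$, so $f(A)*[w]$ has fewer than twice as many germs as $f(A)$. This contradicts Proposition \ref{beta}.
\end{proof}

Applying this to both products, we obtain:
\begin{equation}\label{bothcycles}
xv=x*v\quad\text{if $v\notin M$ lies on a left $x$-cycle for both products.}
\end{equation}

\begin{proposition}\label{product}
We have $[x][y]=[x]*[y]$.
\end{proposition}

\begin{proof}
By symmetry, it suffices to prove $z'=z$ under the assumption $z\notin\{1,x,y\}$. By Lemma \ref{cyclic}, we may assume that $x\notin N$ and $y\notin M$.

\smallskip\noindent\textbf{Case 1:} $z\in M\cup N$. By duality, let $z=x^k$ with $2\leq k<|M|$. Then $x^iy=x^{i+k-1}$ for $i\geq1$.

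Suppose that $x$ has infinite order. By the dual of Lemma \ref{close}, $x^n*z'=x^{n+k}$ for large $n$. In particular $z'\neq y$, and it suffices to show that $z'\in M$. For large $n$, the solutions of $[x]^nA=[x]^{n+1}[y]$ are the sets $A_0\cup\{y\}$ with $[x^k]\subseteq A_0\subseteq[x]^k$. These sets also solve the equation for $*$, and so does $\{1,y,z'\}$. By transfer, this set is one of them.

Suppose that $x$ has order $n<\infty$. The solutions of $MA=M[y]$ are the sets $A_0\cup\{y\}$ with $A_0\in\Pf(M)$, and the same argument gives $z'\in M\cup\{y\}$. Since $y\notin M$, we have $z'\neq1$, and $x$ is not a unit. Transferring $[x]^{n-2}[y]=M[y]$ shows that $z'\notin\{x,y\}$. So $z'=x^l$ with $2\leq l<n$, and the situation is symmetric. We may assume $n\geq4$, so that the powers of $x$ agree.

If $z$ is not in the kernel $\Gamma$ of $M$, then $I=\{1\}\cup x^{k+1}M$ and $J=I\cup\{z\}$ are distinct finite submonoids. Each is the product of its two-element subsets $[u]$, and so is fixed by $f$. From $I[x][y]=J[x][y]$ we get $z\in I*[x]*[y]=I\cup\{x,y,z'\}$, whence $z=z'$. By symmetry, we may therefore assume $z,z'\in\Gamma$. Let $e$ be the identity of $\Gamma$ and $v=ex$. Then $z=vy$ and $z'=v*y$, and right multiplication by $y$ permutes $\Gamma$ for both products. So $z=z'$, by the dual of \eqref{bothcycles} if $v\notin N$, and by Lemma \ref{cyclic} if $v\in N$.

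\smallskip\noindent\textbf{Case 2:} $z\notin M\cup N$. Then $z'\notin M\cup N$, for otherwise $MN=M*N=M\cup N$.

We first dispose of the exceptions in Lemma \ref{cyclic}. If $|M|=2$ and $x^2\neq x^{*2}$, then $x$ is an involution for one of the products, and Proposition \ref{cycles} applies to the cycle through $y$. In the other exceptional case we may assume that $x^3=x$ and $x^{*3}=x^2$. Then $z$ lies on a left $x$-cycle, which is trivial by Proposition \ref{cycles}. Hence $z=x^2y$ and $MN=\gen{x^2}N\cup\{x\}$. By Proposition \ref{rectangle}, $z'\in x^2*N$, so $z'=x*z'=x^2*y$. We may thus replace $x$ by $x^2$, which is idempotent for both products. After treating $y$ in the same way, we may assume that the powers of $x$ and of $y$ agree. Then \eqref{bothcycles} holds for $v\in M$ as well, and dually.

Put $M_1=\{1\}\cup x^2M$ and $N_1=\{1\}\cup y^2N$. If $z\in M_1N$, then $MN=M\cup M_1N$, whence $z'\in M_1N$. By symmetry, duality and Proposition \ref{rectangle}, each of the sets $M_1N$ and $MN_1$ contains both $z$ and $z'$ or neither. If neither set contains them, then $z'=z$, because $MN=M_1N\cup MN_1\cup\{z\}$.

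Suppose that exactly one of the sets contains them, say $M_1N$. Then $z=x^iy$ and $z'=x^j*y$ with $i,j\geq2$. So there is a positive power $a$ of $x$ with $az=z$ and $a*z'=z'$. The elements $v=ay$ and $v'=a*y$ lie on left $x$-cycles for the respective products, with $xv=z$ and $x*v'=z'$. By Proposition \ref{rectangle}, $v'\in\gen aN=\gen aN_1\cup\{y,v\}$. Moreover, $v'\notin M*N_1$ since $z'\notin M*N_1$. If $v'=y$, we apply the symmetric version of Proposition \ref{cycles}. If $v'=v$, we apply \eqref{bothcycles}.

Finally, suppose that both sets contain them. Then $z=x^izy^j$ for some $i,j\geq1$, so left multiplication by $x$ and right multiplication by $y$ permute $G=MzN$. The same holds for $G'=M*z'*N$, and $z'\in G$. If $zN$ is infinite, then the elements of $G$ have distinct non-zero germs along $y$, and $z=z'$ by Lemma \ref{close}. By symmetry, we may assume that $zN$ and $z'*N$ are finite. Then $G$ and $G'$ are finite. Choose positive powers $a$ of $x$ and $b$ of $y$ that act trivially on $G$ and $G'$, and that are idempotent if they have finite order. With $e=ab\in G$ and $e'=a*b\in G'$ we have $z=xey$ and $z'=x*e'*y$. By \eqref{bothcycles} and its dual, it suffices to prove $e=e'$.

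Suppose that $e\neq e'$. By Proposition \ref{rectangle}, $\gen a\cup\gen b\cup\{e\}=\gen a\cup\gen b\cup\{e'\}$. Since $e$ and $e'$ are fixed by $a$ and $b$, it follows that $\{e,e'\}=\{a,b\}$ and that $a,b$ are idempotent. By duality, let $e=a$. Then $a\notin N$, for otherwise $a\in\{1,b\}$ and $a=ab=b$. The right $y$-cycle through $a$ is non-trivial, since $xay\notin M$. The dual of Proposition \ref{cycles} gives $a*b=ab$, a contradiction.
\end{proof}

We now drop the identification of $K$ with $H$ and state our main theorem.

\begin{theorem}\label{main}
Let $H,K$ be arbitrary monoids, let $f:\Pf(H)\to\Pf(K)$ be an isomorphism with pullback $g$, and let $R$ be its set of reversed elements.
\begin{enumerate}
\item Every element of $R$ is a pseudo-unit of $H$.
\item The sets $H\setminus R$ and $K\setminus g(R)$ are submonoids, and $g$ restricts to a weak isomorphism between them.
\item If an isomorphism $f_1:\Pf(H)\to\Pf(K_1)$ has the same set $R$ of reversed elements, then $K$ and $K_1$ are weakly isomorphic.
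\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) was shown in the previous section, and (2) follows from Lemma \ref{submonoid} and Proposition \ref{product}. For (3), apply (2) to $f_1\circ f^{-1}$, which has no reversed elements.
\end{proof}

Recall that $a\in H$ is \textit{regular} if $a\in aHa$, and that $H$ is \textit{simple} if $HaH=H$ for all $a\in H$.

\begin{theorem}\label{classes}
Let $H$ be a monoid generated by elements that are not pseudo-units, and let $K$ be any monoid. Then $\Pf(H)\simeq\Pf(K)$ if and only if $H$ and $K$ are weakly isomorphic. This applies in each of the following cases.
\begin{enumerate}
\item $H$ is generated by elements that have a regular positive power. In particular, $H$ may be any finite, periodic or regular monoid.
\item $H$ is simple.
\item $H$ is the multiplicative monoid of a ring.
\item $H$ is a direct product of two non-trivial monoids.
\end{enumerate}
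\end{theorem}

\begin{proof}
The equivalence follows from Theorem \ref{main}, since $H\setminus R$ contains the generators. Let $r$ be a pseudo-unit. By (P2), $r^n\notin Hr^{n+1}$ for all $n\geq0$.

(1) and (2). If $r^nwr^n=r^n$ with $n\geq1$, or if $vrw=1$, then $w$ is $r$-free and commutes with $r$. This gives $r^n=wr^{2n}$ or $1=vwr$, which is impossible.

(3) Put $u=1-r$. If $ur^n=ur^{n+p}$ with $p\geq1$, then $r^n\in Hr^{n+1}$. So $u$ is $r$-free. Since $u\in Hr$ would give $1\in Hr$, we have $r=cu$ for some $c$, and $(1+c)u=1$. As $(1+c)r^ku=r^k$, the element $1+c$ is $r$-free, so it commutes with $r$ and $u$. Thus $u$ is a unit, and (P3) gives $r^2=0$, a contradiction.

(4) Let $H=H_1\times H_2$ and $r=(r_1,r_2)$, where $r_1$ has infinite order, say. If $ar_1=1$, then $(a,1)$ is $r$-free, so $(r_1,1)$ is a unit by (P1), contrary to (P3). Hence, by (P1), $r\in H(1,u)$ for all $u\in H_2$. In particular, $r_2=cr_2^2$ for some $c$. Then $(r_1,1)r=(1,c)r^2$, so $cr_2=1$ by (P2). Thus every $u\in H_2$ has a left inverse, and $H_2$ is a group. It is trivial by (P3), a contradiction.
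\end{proof}

Often the weak isomorphism is automatically an isomorphism. We write $H^\times$ for the group of units.

\begin{corollary}\label{units}
Let $H$ be as in Theorem \ref{classes}. Suppose that $|H^\times|\geq3$ and that there are no distinct $x,y\in H$ with $xH^\times=\{x\}$ and $H^\times y=\{y\}$. Then $\Pf(H)\simeq\Pf(K)$ implies $H\simeq K$, for every monoid $K$. This covers all groups with more than two elements, the full transformation monoids and symmetric inverse monoids on at least three points, and the monoids of $n\times n$ matrices over a non-zero ring for $n\geq2$.
\end{corollary}

\begin{proof}
We may assume that the identity map is a weak isomorphism onto $K=(H,*)$. Let $u,v\in H^\times\setminus\{1\}$. If $uv\neq1$, then $u*v=uv$. If $uv=1$, choose a unit $w\notin\{1,u\}$. Then $u*v*w=w\neq v*w$, so $u*v\neq v$. Dually $u*v\neq u$, whence $u*v=1$. For $x\notin H^\times$ it follows that $u*x\notin H^\times$, and so $u*x=ux$. Dually, $x*u=xu$.

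Suppose that $xy\neq x*y$. Then $x,y\notin H^\times$, and for every unit $u$ the distinct elements $uxy$ and $u(x*y)$ lie in $\{1,ux,y\}$. This forces $\{xy,x*y\}=\{x,y\}$ and $H^\times y=\{y\}$. Dually $xH^\times=\{x\}$, a contradiction.
\end{proof}

\section{The case of commutative monoids}

In this section all monoids are commutative. We determine the possible sets of reversed elements, and start with a construction.

Let $V\neq\{1\}$ be a submonoid of $H$ which is a \textit{reduced valuation monoid}. This means that $V$ is cancellative and that its quotient group $G$ satisfies $V\cup V^{-1}=G$ and $V\cap V^{-1}=\{1\}$. Let $\tilde V$ be another reduced valuation monoid with quotient group $G$. For $v\in V$, let $\tilde v$ be the element of $\{v,v^{-1}\}$ that lies in $\tilde V$. Call a subgroup of $G$ \textit{convex} if each of its other cosets lies in one of $V,V^{-1}$ and in one of $\tilde V,\tilde V^{-1}$. The pair $(V,\tilde V)$ is \textit{admissible} if $H\setminus V$ is a disjoint union of sets $\sA,\sB,\sF$, possibly empty, with the following properties.
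\begin{enumerate}
\item[(A)] $va=v$ for all $a\in\sA$ and $v\in V\setminus\{1\}$.
\item[(B)] Every $v\in V$ permutes $\sB$, so that $G$ acts on $\sB$.
\item[(F)] For each $w\in\sF$ there are a proper convex subgroup $G_w$ and an element $t_w\in\sB$ fixed by $V$, such that $vw=w$ for $v\in V\cap G_w$ and $vw=t_w$ for $v\in V\setminus G_w$.
\end{enumerate}
We then define a commutative product $\circ$ on $H$. On $V$ it is the product of $\tilde V$, transported by the bijection $v\mapsto\tilde v$. For $v\in V$ and $b\in\sB$ we put $v\circ b=\tilde vb$. All other products are unchanged. A \textit{deformation} of $H$ is obtained by making these changes simultaneously for a family, possibly empty, of admissible pairs $(V_i,\tilde V_i)$ with $V_i\cap V_j=\{1\}$ for $i\neq j$. For cancellative $H$ we have $\sA=\sF=\emptyset$, and we recover the construction in \cite{Ra2}.

\begin{proposition}\label{deform}
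Every deformation $(H,\circ)$ is a monoid. There is an isomorphism $\Pf(H)\to\Pf(H,\circ)$ whose reversed elements are the elements $v$ of the monoids $V_i$ with $\tilde v\neq v$.
\end{proposition}

\begin{proof}
Consider first a single pair. The set $\sA\cup\{1\}$ is a submonoid that acts trivially on $\sB$. The set $\sB=\bigcap_{v\in V}vH$ is an ideal, and the action of $G$ on it commutes with multiplication by $H$. The set
\[I=\{w\in H:v^2w=vw\text{ for all }v\in V\}\]
is an ideal consisting of $\sF$ and the fixed points in $\sB$, and $v\circ w=vw$ for $w\in I$.

Let $u,v\in V\setminus\{1\}$ and $h,k\notin V$. We have $(u\circ v)\circ h=u\circ(v\circ h)$, where convexity is used for $h\in\sF$. We also have $(v\circ h)\circ k=v\circ(hk)$. Indeed, both sides equal $\tilde v(hk)$ if $h\in\sB$, $vhk$ if $h\in\sF$, and $v\circ k$ if $h\in\sA$. Hence $\circ$ is associative.

Identify $(V,\circ)$ with $\tilde V$. For $X\in\Pf(H)$, there is a unique $m_X\in X\cap V$ with $m_X^{-1}(X\cap V)\subseteq\tilde V$. Write $X_1=X\cap(V\cup\sB)$, $X_\sA=X\cap\sA$ and $X_\sF=X\cap\sF$, and put
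\[f_0(X)=m_X^{-1}X_1\cup X_\sA\cup X_\sF.\]
This is a bijection, whose inverse is defined in the same way. We have $XY=X_1Y_1\cup Z$, where
\[Z=X_\sA\cup Y_\sA\cup(X_\sA Y_\sA\setminus\{1\})\cup X_\sF Y\cup XY_\sF\subseteq\sA\cup I.\]
Thus $m_{XY}=m_Xm_Y$ and $f_0(XY)=(m_X^{-1}X_1)\circ(m_Y^{-1}Y_1)\cup Z$. The set $Z$ does not change if it is computed from $f_0(X)$ and $f_0(Y)$. Indeed, for $w\in\sF$ the group $G$ fixes $\sB w$ pointwise, and $X\cap V$ lies in $G_w$ if and only if $m_X^{-1}(X\cap V)$ does. So $f_0$ is an isomorphism, and it has the stated reversed elements.

Now take a family of pairs, and let $i\neq j$. If $s\in V_j\cap\sB_i$, then every $v\in V_i\setminus\{1\}$ divides $s$. As $\sB_j\cup\sF_j$ is an ideal, $v\in\sA_j$ and $vs=s$. So the $i$th change alters no product with a factor in $V_j$, and its map $f_0$ does not alter $X\cap V_j$. Finitely many changes can therefore be made one after another. For an infinite family, fix a total order on the indices and compose the maps in this order. Only the finitely many indices with $X\cap V_i\neq\{1\}$ affect a given set $X$, so all the assertions reduce to finite subfamilies.
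\end{proof}

We return to the isomorphism $f$ and the two products on $H$. Two elements have the same \textit{type} if both or neither are reversed. For a reversed element $r$, let $V_r$ consist of $1$ and all divisors $v$ of powers of $r$ with $vr\neq r$. We write $V_r^*$ for the corresponding set for $*$.

\begin{lemma}\label{valuation}
Let $r$ be reversed and $u,v\in V_r\setminus\{1\}$.
\begin{enumerate}
\item If $u,v$ are reversed, then $uv$ is reversed and equals $u*v$. If $u,v$ have different types and $uv$ has the type of $u$, then $u=v*(uv)$.
\item There are reversed $s_1,s_2\in rV_r$ with $s_2=v*s_1$.
\item $V_r$ is a reduced valuation monoid whose elements have distinct germs along $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{regular} and \ref{reduced}, $V_r$ is a monoid. The germs of its elements along $r$ form a cancellative monoid in which only the germ of $1$ is invertible, and no other element of $V_r$ has this germ.

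(1) Write $\{u,v\}=\{s,w\}$ with $s$ reversed, put $z=sw$ and $X=[w][s]$, and take germs along $s$. By the preceding remark, $w$ and $z$ flip $\omega$ precisely when they are reversed. We use Lemmas \ref{flip} and \ref{edge}, followed by Lemma \ref{regular} for $*$. If $w$ is reversed, then $\beta_X(\omega)=w*\omega'\tau$ and $\beta_X(z\omega)=\omega'$. Since $\omega'\neq z*w*\omega'\tau$, the element $z$ is reversed and $z=w*s$. If $w$ is not reversed, then $\beta_X(\omega)=\omega'\tau$ and $\beta_X(z\omega)=w*\omega'$. This gives $s=z*w$ if $z$ is reversed, and $w=z*s$ otherwise.

(2) There is $s\in vrV_r$ such that $s$ and $vs$ are reversed. If $v$ is reversed, take $s=vr$. Otherwise choose $s$ so that $vs$ is a power of $r$, and use Lemma \ref{submonoid}. By (1), we can take $\{s_1,s_2\}=\{s,vs\}$.

(3) If $u$ and $v$ have the same germ along $r$, then $us=vs$ for $s$ as in (2), and Lemma \ref{hexagon} gives $u=v$. So $V_r$ is cancellative and reduced. If one of $u,v$ is reversed, then one divides the other by Lemma \ref{comparable}, and the quotient lies in $V_r$ unless $u=v$. If neither is reversed, write $r^n=us=vs'$ with $s,s'\in V_r$. Then $s,s'$ are reversed, so one divides the other, and we cancel.
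\end{proof}

We call $w$ \textit{flat} for $r$ if $r^2w=rw\neq w$.

\begin{lemma}\label{flat}
Let $r$ be reversed. If $w$ is not $r$-free and does not lie on an $r$-cycle, then $w$ is flat for $r$ with respect to both products.
\end{lemma}

\begin{proof}
The orbit $\gen rw$ consists of a cycle of size $d$ and $k\geq1$ further elements. By \eqref{trivialgerm} and Lemma \ref{ordinal}, the orbit for $*$ is finite too, with parameters $d'$ and $k'\geq0$. For $U\in\Pf(\gen r)$, the equations $UA=U[w]$ and $f(U)*A=f(U)*[w]$ have equally many solutions. Let $n$ be large.

For $U=[r]^n$, the first has $2^{k+d-1}$ solutions. The second has $2^{k'+d'-1}$ solutions if $k'\geq1$, and an odd number otherwise. So $k'\geq1$ and $k+d=k'+d'$. For $U=\{1\}\cup r^n[r]^n$, the numbers are $2^d$ and $2^{k'+d'-1}$. So $k=1$, and by symmetry $k'=1$ and $d=d'$. If $d\geq2$, take $U=\{1,r,r^{d+1}\}$. Then the first equation has only the solution $[w]$, while the second is also solved by $\{1,w,r^d*w\}$. Hence $d=1$.
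\end{proof}

\begin{lemma}\label{flataction}
Let $r$ be reversed, let $w$ be flat for $r$, and put $t=rw$. Let $u,v\in V_r$.
\begin{enumerate}
\item We have $vt=t$ and $vw\in\{w,t\}$.
\item If $uw=w$ and $vw=t$, then $v$ and $uv$ have the same type.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s\in rV_r$ be reversed. Then $sw=st$, and $sct=t$ for some $c$. If $t$ were $s$-free, Lemma \ref{regular} would give $w=sct=t$. So $t$ lies on an $s$-cycle, and $w$ does not. By Lemma \ref{flat}, $s^2t=st$, whence $st=t=sw$. Let $v\neq1$, and take $s_1,s_2$ as in the proof of Lemma \ref{valuation}(2). One of them is $v$ times the other, so $vt=t$.

By Lemma \ref{flat}, $w$ is flat for $s_2$ with respect to $*$; put $t'=s_2*w$. By \eqref{trivialgerm}, $v$ and $s_1$ lie in $V^*_{s_2}$. Let
\[Y=\{1,\ s_1*s_2,\ v*s_1*s_2\}=\{1,s_1s_2,s_2^2\}\qquad\text{and}\qquad Z=f^{-1}(Y).\]
By the symmetric version of the previous paragraph, $Y*w=\{w,t'\}$ and $Y*t'=\{t'\}$. By the symmetric version of Lemma \ref{hexagon}, applied along $s_2$, the set $Z$ consists of $1$, $v$ and a non-empty subset of $rV_r$. The elements of this subset map the orbit $V_rw$ to $t$.

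The sets $V_r$ and $V_rw$ are disjoint. So the solutions of $ZA=Z^3[w]$ are the sets $A_0\cup A_1$, where $A_0\in\Pf(H)$ satisfies $ZA_0=Z^3$ and $A_1\subseteq H$ satisfies $ZA_1=Z^3w$. The same holds for $Y$ and $*$. Since $f$ matches the solutions $A$ and also the solutions $A_0$, the number of sets $A_1$ is the same in both cases. For $Y$ there are two, namely $\{w\}$ and $\{w,t'\}$. If $vw\notin\{w,t\}$, then for $Z$ there are at least three, namely $Z^2w$, $Z^2w\setminus\{t\}$ and $Z^2w\setminus\{vw\}$. This proves (1).

(2) Suppose not. Then $u=v*(uv)$ by Lemmas \ref{submonoid} and \ref{valuation}. Take $s_2$ for $u$ as in Lemma \ref{valuation}(2), and let $t'=s_2*w\neq w$. Each $x\in\{u,v,uv\}$ lies in $V^*_{s_2}$, so $x*t'=t'$ and $x*w\in\{w,t'\}$ by the symmetric version of (1). For either product, $[x]A=[x][w]$ has one solution if $x$ fixes $w$, and two otherwise. Hence $v*w=t'$ and $w=u*w=(uv)*t'=t'$, a contradiction.
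\end{proof}

\begin{theorem}\label{commutative}
Let $H,K$ be commutative monoids. Then $\Pf(H)\simeq\Pf(K)$ if and only if $K$ is weakly isomorphic to a deformation of $H$.
\end{theorem}

\begin{proof}
Sufficiency follows from Proposition \ref{deform}. Conversely, let $f$ be an isomorphism with set of reversed elements $R$. By Theorem \ref{main}(3) and Proposition \ref{deform}, it suffices to find a deformation in which $\tilde v\neq v$ holds precisely for $v\in R$.

Let $r,s\in R$ and $1\neq v\in V_r\cap V_s$. The elements $v^is$ are distinct, so $s$ is not flat for $r$ by Lemma \ref{flataction}. It does not lie on an $r$-cycle, since Lemma \ref{reduced} would then give $vs=s$. Thus $s$ is $r$-free, and one of $r,s$ divides the other by Lemma \ref{comparable}. Say $s$ divides $r$. Then $sr\neq r$, again by Lemma \ref{reduced}, so $s\in V_r$. By Lemma \ref{valuation}(3), $V_s\subseteq V_r$.

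Hence, for $r\in R$, the monoids $V_s$ containing $V_r$ form a chain. Its union $V$ is a reduced valuation monoid. Two such unions are equal or intersect in $\{1\}$, and together they cover $R$. Both $V\cap R$ and $V\setminus R$ are closed under multiplication. So if $u\in V\setminus R$ and $v\in V\cap R$, then $uv^{-1}\in V\setminus R$ or $vu^{-1}\in V\cap R$. It follows that
\[\tilde V=(V\setminus R)\cup(V\cap R)^{-1}\]
is a reduced valuation monoid. It remains to show that $(V,\tilde V)$ is admissible. Below, $r$ and $s$ range over $V\cap R$.

Let $\sA$ consist of all $a\neq1$ with $ar=r$ for some $r$. Given $v\in V\setminus\{1\}$, we may replace $r$ by a multiple such that $v\in V_r$. Then $av\in V_r$ has the same germ as $v$, and (A) follows.

Let $\sB$ be the intersection of the ideals $\sB_r=\bigcap_nr^nH$. By Lemma \ref{flat}, an element of $\sB_r$ is $r$-free or lies on an $r$-cycle. By Lemma \ref{regular}, an $r$-free element of $rH$ is determined by its germ. Hence $r$ permutes $\sB_r$, and so does every element of $V_r$. Since $V_r\subseteq V_s$ implies $\sB_s\subseteq\sB_r$, we obtain (B).

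The sets $V$, $\sA$ and $\sB$ are disjoint. Let $\sF$ be the rest of $H$, and let $w\in\sF$. Then $w\notin\sB_r$ for some $r$, and therefore $w\notin\sB_s$ whenever $V_r\subseteq V_s$. As $w$ divides no power of $s$, Lemma \ref{comparable} shows that it is not $s$-free. So it is flat for $s$, by Lemma \ref{flat}. By Lemma \ref{flataction}(1), the element $t_w=rw=sw$ is fixed by $V$, and $Vw=\{w,t_w\}$. The elements of $V$ that fix $w$ form a proper submonoid which is closed under divisors. Its quotient group $G_w$ is convex by Lemma \ref{flataction}(2). This proves (F).
\end{proof}

We end with the example announced in the introduction. It shows that, even for finite monoids, an isomorphism need not be the map induced by its pullback.

\begin{example}\label{five}
Let $H=\{1,a_0,a_1,b_0,b_1\}$, where the product of two non-identity elements with indices $i$ and $j$ is $b_{i+j}$, the sum being taken modulo $2$. This is a commutative monoid. Put $X=\{1,a_0,a_1\}$ and $X'=X\cup\{b_0\}$. Then $XZ=X'Z=H$ for every $Z\neq\{1\}$ in $\Pf(H)$. If $U,V\neq\{1\}$ and $b_1\notin UV$, then all non-identity elements of $U\cup V$ have the same index, so $UV$ does not contain both $a_0$ and $a_1$. Thus neither $X$ nor $X'$ is a product of two sets other than $\{1\}$. Interchanging $X$ and $X'$ and fixing all other sets is therefore an automorphism of $\Pf(H)$, and it does not preserve cardinality.
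\end{example}

\end{document}
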